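# A short proof of the optimality conditions for boundary control of the pure Cahn–Hilliard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi and Sprekels proved first-order necessary conditions for boundary control of the three-dimensional Cahn–Hilliard equation with dynamic boundary conditions and possibly singular potentials. Their proof is a vanishing viscosity argument that rests on the control theory of the viscous equation. We prove the same theorem, under the same hypotheses, from one Gronwall estimate, one Taylor expansion and a separation of convex sets. No approximating problem is introduced, and no linearized or adjoint equation is solved. The argument also identifies the abstract multipliers in the theorem with the expected products, on all bounded test functions supported where the optimal state stays away from the singularities.

## 1. Introduction

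Let $\Omega\subset\mathbb R^3$ be a smooth, bounded, connected open set with boundary $\Gamma$. Put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. We minimize
$$
J(y,u)=\frac{b_Q}2\|y-z_Q\|_{L^2(Q)}^2+\frac{b_\Sigma}2\|y_\Gamma-z_\Sigma\|_{L^2(\Sigma)}^2+\frac{b_0}2\|u\|_{L^2(\Sigma)}^2
$$
over a convex set of controls $u$. Here $y_\Gamma$ is the trace of $y$, and
$$
\begin{aligned}
&\partial_ty-\Delta w=0,\qquad w=-\Delta y+f'(y)&&\text{in }Q,\\
&\partial_nw=0,\qquad \partial_ty_\Gamma+\partial_ny-\Delta_\Gamma y_\Gamma+f_\Gamma'(y_\Gamma)=u&&\text{on }\Sigma,\\
&y(0)=y_0&&\text{in }\Omega.
\end{aligned}\tag{1}
$$
The potentials may be singular, for instance logarithmic. The difficulty is that the existence theory does not keep $y$ away from the singularities. It therefore gives no control of the coefficients $f''(y)$ and $f_\Gamma''(y_\Gamma)$ in the linearized and adjoint equations.

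### Previous results

The optimality conditions are due to Colli, Gilardi and Sprekels [1, Theorem 2.7]. Their proof adds a viscosity term $\tau\partial_ty$ and uses:

1. higher regularity and separation from the singularities for the viscous equation [2];
2. the viscous control theory of [3], namely the linearized system, Fréchet differentiability of the control-to-state map, and solvability of the adjoint system;
3. Barbu's adapted cost functional [7], with existence and strong convergence of its minimizers;
4. three estimates uniform in $\tau$, and passage to the limit in the state and adjoint systems.

The survey [4] follows the same route. Gilardi and Sprekels [6] use vanishing viscosity for a related convective problem with regular potentials.

Colli and Signori [5] treat (1) without viscosity, by proving Fréchet differentiability and solving the adjoint system. They obtain a unique, more regular adjoint state and allow terminal costs. However, they require $C^4$ potentials defined on all of $\mathbb R$ and $\Delta y_0\in H^1(\Omega)$, so singular potentials are excluded. I know of no proof of the full theorem other than that of [1].

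### What is new

The proof below uses none of items 1–4. Its only input from the theory of (1) is the well-posedness theorem needed to formulate the control problem.

We vary the state and the control *independently*. The perturbed pair no longer solves (1), but the usual uniqueness estimate bounds its distance from a true solution by its residual. Since we choose the variation of the state ourselves, we can make it vanish near the singularities, and then the residual is trivial to differentiate. A separation argument produces the adjoint state, with the required regularity, as a Lagrange multiplier.

The same argument gives assertion (iv) of Theorem 1, which is not in [1]. It relates the multipliers $\Lambda,\Lambda_\Gamma$ to the potentials.

The general tools are classical. Deriving multipliers from an error bound is the exact penalization principle of Ioffe [8] and Clarke [9]. Lemma 2 is the uniqueness computation of [11, 2], with the source measured in a dual norm. Lemma 3 is a case of Kneser's minimax theorem [10]. Both lemmas are proved here.

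## 2. Setting and statement

### Hypotheses

These are the hypotheses of [1]. Let $I=(r_-,r_+)$, where $-\infty\le r_-<0<r_+\le+\infty$.

* The functions $f,f_\Gamma\in C^3(I)$ are nonnegative and vanish at $0$, and $f'',f_\Gamma''\ge-\kappa$ for some $\kappa\ge0$. Moreover, $|f'|\le\eta|f_\Gamma'|+C_0$ for some $\eta,C_0>0$, and $f'(r),f_\Gamma'(r)\to\pm\infty$ as $r\to r_\pm$.
* $y_0\in H^2(\Omega)$, $y_0|_\Gamma\in H^2(\Gamma)$ and $y_0(\overline\Omega)\subset I$.
* $b_Q,b_\Sigma,b_0\ge0$, $z_Q\in L^2(Q)$ and $z_\Sigma\in L^2(\Sigma)$.
* For given $u_{\min},u_{\max}\in L^\infty(\Sigma)$ and $M_0>0$, the following convex set is nonempty:
$$
\mathcal U_{\rm ad}=\{u\in H^1(0,T;L^2(\Gamma)):\ u_{\min}\le u\le u_{\max}\text{ a.e.},\ \|\partial_tu\|_{L^2(\Sigma)}\le M_0\}.
$$

### Notation

Put $V=H^1(\Omega)$, $V_\Gamma=H^1(\Gamma)$, $H_\Gamma=L^2(\Gamma)$, and
$$
\mathcal V=\{v\in V: v_\Gamma\in V_\Gamma\},\qquad \mathcal V_\Omega=\Big\{v\in\mathcal V:\int_\Omega v=0\Big\},
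$$
$$
a(v,z)=\int_\Omega\nabla v\cdot\nabla z+\int_\Gamma\nabla_\Gamma v_\Gamma\cdot\nabla_\Gamma z_\Gamma .
$$
By the Poincaré and trace inequalities, $a$ is an equivalent inner product on $\mathcal V_\Omega$. The space of test functions is
$$
\mathcal W_0=\{v\in L^2(0,T;\mathcal V_\Omega):\ v\in H^1(0,T;V^*),\ v_\Gamma\in H^1(0,T;V_\Gamma^*),\ v(0)=0,\ v_\Gamma(0)=0\}.
$$

We identify $v$ with the pair $(v,v_\Gamma)$. Pointwise statements about pairs are meant a.e. in $Q$ and a.e. on $\Sigma$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\mathcal L=L^2(Q)\times L^2(\Sigma)$, and $(\cdot,\cdot)_\Sigma$ for the inner product of $L^2(\Sigma)$. We set $F'(y)=(f'(y),f_\Gamma'(y_\Gamma))$, and define $F''(y)$ likewise.

For $g\in V^*$ with $\langle g,1\rangle=0$, let $\mathcal Ng\in V$ be the function of mean zero such that
$$
\int_\Omega\nabla\mathcal Ng\cdot\nabla\zeta=\langle g,\zeta\rangle\qquad\text{for all }\zeta\in V.
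$$
On such $g$, the norm $\|\nabla\mathcal Ng\|_{L^2(\Omega)}$ is equivalent to that of $V^*$. Finally, for $p\in L^2(0,T;\mathcal V_\Omega)$, put
$$
B(v,p)=\int_0^T\Big(\langle\partial_tv,\mathcal Np\rangle+\langle\partial_tv_\Gamma,p_\Gamma\rangle_\Gamma+a(v,p)\Big)\,dt .
$$

### The state

We use the following part of [2, Theorems 2.2 and 2.3]. For each $u\in\mathcal U_{\rm ad}$, problem (1) has a unique solution, whose first component we denote by $y=S(u)$. It takes values in $I$, and
$$
y\in H^1(0,T;V^*)\cap L^\infty(0,T;\mathcal V),\quad y_\Gamma\in H^1(0,T;H_\Gamma),\quad w\in L^2(0,T;V),\quad F'(y)\in\mathcal L .
$$
It satisfies $y(0)=y_0$ and, for a.e. $t$ and all $\zeta\in V$, $z\in\mathcal V$,
$$
\langle\partial_ty,\zeta\rangle+\int_\Omega\nabla w\cdot\nabla\zeta=0,
$$
$$
\int_\Omega wz=a(y,z)+\int_\Omega f'(y)z+\int_\Gamma\big(\partial_ty_\Gamma+f_\Gamma'(y_\Gamma)-u\big)z_\Gamma .
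$$

Taking $\zeta=1$ shows that the mean of $y$ is conserved. Since $y$ is weakly continuous in $\mathcal V$, we also have $y_\Gamma(0)=y_0|_\Gamma$. Hence the difference of two states belongs to $\mathcal W_0$.

For $z\in\mathcal V_\Omega$, the choice $\zeta=\mathcal Nz$ gives $\int_\Omega wz=-\langle\partial_ty,\mathcal Nz\rangle$, which eliminates $w$. Thus $R(S(u),u)=0$, where the *residual* $R(y,u)$ is the functional
$$
R(y,u)(p)=B(y,p)+(F'(y),p)-(u,p_\Gamma)_\Sigma,\qquad p\in L^2(0,T;\mathcal V_\Omega).\tag{2}
$$

### The theorem

Let $\bar u$ be any minimizer of $J(S(u),u)$ over $\mathcal U_{\rm ad}$. Put
$$
\bar y=S(\bar u),\qquad \varphi=(\varphi_Q,\varphi_\Sigma)=\big(b_Q(\bar y-z_Q),\,b_\Sigma(\bar y_\Gamma-z_\Sigma)\big).
$$
Let $\mathcal T$ be the linear space of all bounded $v\in\mathcal W_0$ that vanish wherever $\bar y\notin K$, for some compact $K\subset I$ depending on $v$.

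**Theorem 1.** *There exist a function $q$ with trace $q_\Gamma$, and functionals*
$$
\Lambda\in\big(H^1(0,T;V^*)\cap L^2(0,T;V)\big)^*,\qquad \Lambda_\Gamma\in\big(H^1(0,T;V_\Gamma^*)\cap L^2(0,T;V_\Gamma)\big)^*,
$$
*with the following properties.*

**(i)** *$q\in L^\infty(0,T;V^*)\cap L^2(0,T;V)$, $q_\Gamma\in L^\infty(0,T;H_\Gamma)\cap L^2(0,T;V_\Gamma)$, and $q(t)\in\mathcal V_\Omega$ for every $t\in[0,T]$.*

**(ii)** *For every $v\in\mathcal W_0$,*
$$
B(v,q)+\langle\Lambda,v\rangle_Q+\langle\Lambda_\Gamma,v_\Gamma\rangle_\Sigma=(\varphi,v).
$$

**(iii)** *For every $u\in\mathcal U_{\rm ad}$,*
$$
\int_\Sigma(q_\Gamma+b_0\bar u)(u-\bar u)\ge0 .
$$
*In particular, if $b_0>0$, then $\bar u$ is the $L^2(\Sigma)$-projection of $-q_\Gamma/b_0$ onto $\mathcal U_{\rm ad}$.*

**(iv)** *For every $v\in\mathcal T$,*
$$
\langle\Lambda,v\rangle_Q+\langle\Lambda_\Gamma,v_\Gamma\rangle_\Sigma=\int_Qf''(\bar y)\,q\,v+\int_\Sigma f_\Gamma''(\bar y_\Gamma)\,q_\Gamma v_\Gamma .
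$$

Assertions (i)–(iii) are Theorem 2.7 of [1]. That statement requires only that $\Lambda$ and $\Lambda_\Gamma$ be bounded functionals, so (ii) places no further restriction on a function $q$ satisfying (i). Together with (iv), it says that $q$ solves the actual adjoint equation against test functions in $\mathcal T$.

## 3. Proof of Theorem 1

For $v\in\mathcal V_\Omega$ and $p\in L^2(0,T;\mathcal V_\Omega)$, define
$$
|v|_*^2=\int_\Omega|\nabla\mathcal Nv|^2+\int_\Gamma v_\Gamma^2,\qquad
\|p\|_X^2=\max\Big\{\operatorname*{ess\,sup}_{0<t<T}|p(t)|_*^2,\ \int_0^Ta(p,p)\,dt\Big\}.
$$
Then $\|p\|\le c\|p\|_X$ with $c=c(\Omega)$. The set $P=\{p:\|p\|_X\le1\}$ is symmetric, convex, bounded and closed in the Hilbert space $L^2(0,T;\mathcal V_\Omega)$, so it is weakly compact. On the dual of this Hilbert space we use the seminorm
$$
\sigma(\ell)=\max_{p\in P}\ell(p).
$$

**Lemma 2 (the residual controls the error).** *There is a constant $C=C(\Omega,T,\kappa)$ with the following property. If $u\in\mathcal U_{\rm ad}$, and $z\in S(u)+\mathcal W_0$ takes values in $I$ and has $F'(z)\in\mathcal L$, then*
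$$
\|z-S(u)\|\le C\,\sigma\big(R(z,u)\big).
$$

*Proof.* For $v\in\mathcal V_\Omega$ we have $\int_\Omega v^2=\int_\Omega\nabla\mathcal Nv\cdot\nabla v\le|v|_*\,a(v,v)^{1/2}$. With $\gamma=\kappa^2+2\kappa$, Young's inequality gives
$$
\kappa\Big(\int_\Omega v^2+\int_\Gamma v_\Gamma^2\Big)\le\frac12a(v,v)+\frac\gamma2|v|_*^2 .\tag{3}
$$

Put $y=S(u)$, $d=z-y\in\mathcal W_0$ and $\ell=R(z,u)$. Since $R(y,u)=0$,
$$
\ell(p)=B(d,p)+(F'(z)-F'(y),p).
$$
Take $p=\mathbf 1_{(0,t)}d$. By the standard chain rule in $H^1(0,T;V^*)$ and in $H^1(0,T;V_\Gamma^*)\cap L^2(0,T;V_\Gamma)$, the function $|d|_*^2$ is absolutely continuous and
$$
B(d,p)=\frac12|d(t)|_*^2+\int_0^ta(d,d).
$$
In particular $\|p\|_X\le\|d\|_X<\infty$, so $\ell(p)\le\sigma(\ell)\|d\|_X$. Also $(F'(z)-F'(y))\,d\ge-\kappa d^2$ pointwise. Using (3), we obtain
$$
|d(t)|_*^2+\int_0^ta(d,d)\le2\sigma(\ell)\|d\|_X+\gamma\int_0^t|d|_*^2 .
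$$
Gronwall's lemma gives $\|d\|_X^2\le2e^{\gamma T}\sigma(\ell)\|d\|_X$. The claim follows with $C=2ce^{\gamma T}$. ∎

**Lemma 3 (exchange of quantifiers).** *Let $D$ be a convex subset of a vector space, and let $E$ be a nonempty weakly compact convex subset of a Hilbert space. Let $\Phi:D\times E\to\mathbb R$ be affine in each variable and weakly continuous in the second. If $\max_{p\in E}\Phi(x,p)\ge0$ for every $x\in D$, then some $q\in E$ satisfies $\Phi(x,q)\ge0$ for all $x\in D$.*

*Proof.* Suppose not. By compactness, finitely many of the weakly open sets $\{p\in E:\Phi(x,p)<0\}$ cover $E$, say those given by $x_1,\dots,x_n$. Then the compact convex set
$$
\{(\Phi(x_1,p),\dots,\Phi(x_n,p)):p\in E\}\subset\mathbb R^n
$$
is disjoint from the closed cone $[0,\infty)^n$. Strict separation gives $\theta_i\ge0$ with $\sum_i\theta_i=1$ and $\sum_i\theta_i\Phi(x_i,p)<0$ for all $p\in E$. This contradicts the hypothesis at $x=\sum_i\theta_ix_i$. ∎

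*Proof of Theorem 1.*

**Step 1: vary the state and the control independently.** Fix $v\in\mathcal T$ and $h\in\mathcal U_{\rm ad}-\bar u$, and let $s\downarrow0$. Where $v\ne0$, the values of $\bar y$ and $\bar y+sv$ lie in a fixed compact subinterval of $I$ for small $s$. Since $f''$ and $f_\Gamma''$ are uniformly continuous there,
$$
F'(\bar y+sv)-F'(\bar y)=sF''(\bar y)v+o(s)
$$
uniformly, and hence in $\mathcal L$. All other terms in (2) are linear, and $R(\bar y,\bar u)=0$. Therefore
$$
\sigma\big(R(\bar y+sv,\bar u+sh)\big)=s\,\sigma(\ell_{v,h})+o(s),
$$
where
$$
\ell_{v,h}(p)=B(v,p)+(F''(\bar y)v,p)-(h,p_\Gamma)_\Sigma .
$$

The control $\bar u+sh$ is admissible. Put $y_s=S(\bar u+sh)$. Lemma 2, applied with $z=\bar y+sv$, gives
$$
\|y_s-\bar y-sv\|\le Cs\,\sigma(\ell_{v,h})+o(s).\tag{4}
$$
In particular $\|y_s-\bar y\|=O(s)$. Since $J$ is quadratic and $\bar u$ is optimal,
$$
0\le J(y_s,\bar u+sh)-J(\bar y,\bar u)=(\varphi,y_s-\bar y)+s\,b_0(\bar u,h)_\Sigma+O(s^2).
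$$
Insert (4), divide by $s$ and let $s\downarrow0$. With $M=C\|\varphi\|$, which does not depend on $v$ or $h$, we get
$$
0\le(\varphi,v)+b_0(\bar u,h)_\Sigma+M\sigma(\ell_{v,h}).\tag{5}
$$

**Step 2: separate.** Take $D=\mathcal T\times(\mathcal U_{\rm ad}-\bar u)$, $E=MP$ and
$$
\Phi\big((v,h),p\big)=(\varphi,v)+b_0(\bar u,h)_\Sigma-\ell_{v,h}(p).
$$
Since $P=-P$, inequality (5) is exactly the hypothesis of Lemma 3. Hence there is $q\in MP$ such that $\Phi((v,h),q)\ge0$ for all $(v,h)\in D$.

The bound $\|q\|_X\le M$ gives (i), after setting $q(t)=0$ on a null set of times. Taking $v=0$ gives the inequality in (iii). For $b_0>0$, this inequality is the variational characterization of the projection. Taking $h=0$ and both signs of $v$ gives the adjoint equation
$$
B(v,q)+(F''(\bar y)v,q)=(\varphi,v)\qquad\text{for all }v\in\mathcal T.\tag{6}
$$

**Step 3: extend the product.** By (6), the functional $v\mapsto(F''(\bar y)v,q)$ on $\mathcal T$ has the continuous extension $v\mapsto(\varphi,v)-B(v,q)$ to $\mathcal W_0$. Define $\Lambda$ and $\Lambda_\Gamma$ as its bulk and boundary parts:
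$$
\begin{aligned}
\langle\Lambda,v\rangle_Q&=\int_Q\varphi_Qv-\int_0^T\langle\partial_tv,\mathcal Nq\rangle\,dt-\int_Q\nabla q\cdot\nabla v,\\
\langle\Lambda_\Gamma,v_\Gamma\rangle_\Sigma&=\int_\Sigma\varphi_\Sigma v_\Gamma-\int_0^T\langle\partial_tv_\Gamma,q_\Gamma\rangle_\Gamma\,dt-\int_\Sigma\nabla_\Gamma q_\Gamma\cdot\nabla_\Gamma v_\Gamma .
\end{aligned}
$$
These belong to the stated dual spaces because $q,\mathcal Nq\in L^2(0,T;V)$ and $q_\Gamma\in L^2(0,T;V_\Gamma)$. Adding the two formulas gives (ii), and then (6) gives (iv). ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

### Existence of optimal controls

The existence of an optimal control, also proved in [1], follows from Lemma 2. Since $R(S(u'),u)(p)=(u'-u,p_\Gamma)_\Sigma$, the lemma gives
$$
\|S(u')-S(u)\|\le C'\|u'-u\|_{L^2(0,T;V_\Gamma^*)}.
$$
The set $\mathcal U_{\rm ad}$ is bounded, closed and convex in $H^1(0,T;H_\Gamma)$. By the Arzelà–Ascoli theorem, this space embeds compactly in $L^2(0,T;V_\Gamma^*)$. A minimizing sequence therefore has a subsequence with $u_n\rightharpoonup\bar u\in\mathcal U_{\rm ad}$ and $S(u_n)\to S(\bar u)$ in $\mathcal L$. By weak lower semicontinuity of the norm, $\bar u$ is optimal.

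### The test space $\mathcal T$ is large

**Proposition 4.**

(a) *Let $\psi\in C^1(\overline Q)$ vanish near $t=0$ and satisfy $\int_\Omega\psi(t)=0$ for all $t$. Then $\psi$ is the limit, a.e. in $Q$ and a.e. on $\Sigma$, of a uniformly bounded sequence in $\mathcal T$.*

(b) *If $\bar y$ takes its values in a compact subset of $I$, then (iv) holds for all $v\in\mathcal W_0$. In that case one may take $\Lambda=f''(\bar y)q$ and $\Lambda_\Gamma=f_\Gamma''(\bar y_\Gamma)q_\Gamma$ in Theorem 1.*

*Proof.* (a) Put $d(t)=\bar y(t+s)-\bar y(t)$ and $k(t)=\bar u(t+s)-\bar u(t)$. Subtract the state equations at times $t+s$ and $t$, test with $d(t)$, and use (3). This gives
$$
\frac d{dt}|d|_*^2+a(d,d)\le(\gamma+1)|d|_*^2+\|k\|_{H_\Gamma}^2 .
$$
Multiplying by $t$ and integrating, we get
$$
\int_0^{T-s}t\,a(d,d)\,dt\le\big(1+T(\gamma+1)\big)\int_0^{T-s}\big(|d|_*^2+\|k\|_{H_\Gamma}^2\big)\,dt=O(s^2),
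$$
because $\bar y\in H^1(0,T;V^*)$ and $\bar y_\Gamma,\bar u\in H^1(0,T;H_\Gamma)$. Hence $\bar y\in H^1(\delta,T;\mathcal V)$ for every $\delta\in(0,T)$.

Let $m\in I$ be the mean of $y_0$. Choose $\chi_n\in C_c^\infty(I)$ with $0\le\chi_n\le1$, $\chi_n(m)=1$ and $\chi_n\to1$ pointwise on $I$. The essential range of an $H^1$ function on a connected open set is an interval, so that of $\bar y(t)$ contains its mean $m$. Thus $\int_\Omega\chi_n(\bar y(t))$ is positive and continuous on $(0,T]$. Set
$$
c_n(t)=\frac{\int_\Omega\chi_n(\bar y(t))\,\psi(t)}{\int_\Omega\chi_n(\bar y(t))},\qquad v_n=\chi_n(\bar y)\,(\psi-c_n).
$$
Then $c_n\in H^1(0,T)$ vanishes near $0$, and $|c_n|\le\sup|\psi|$. Each $v_n(t)$ has mean zero, so the chain rule gives $v_n\in\mathcal T$. By dominated convergence, $c_n(t)\to0$ for a.e. $t$. Hence $v_n\to\psi$ boundedly and almost everywhere.

(b) Now $\mathcal T$ consists of all bounded elements of $\mathcal W_0$, and both sides of (iv) are continuous on $\mathcal W_0$. It suffices to show that bounded elements are dense.

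Extend $v\in\mathcal W_0$ by zero for $t<0$ and convolve in time with a mollifier supported in $(0,\varepsilon)$. This reduces the claim to $v\in H^1(0,T;\mathcal V_\Omega)$ with $v(0)=0$. Bounded functions are dense in $\mathcal V_\Omega$, as one sees by truncating and subtracting the mean. So we can approximate $\partial_tv$ in $L^2(0,T;\mathcal V_\Omega)$ by step functions with bounded values, and then integrate in time. ∎

### Scope

Apart from the existence of the states, the proof of Theorem 1 used only three facts: the potentials are $C^2$ with second derivatives bounded below, $\mathcal U_{\rm ad}$ is convex, and $\bar u$ is a local minimizer along each admissible segment. In particular, the theorem also holds for local minimizers.

The proof in [1] additionally shows that minimizers of the adapted viscous problems converge to $\bar u$. That fact is not part of the theorem and is not reproved here. As in [1], no uniqueness of $q$ is asserted, and I do not claim that the two constructions give the same $q$.
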